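\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newtheorem{innerthm}{Theorem}
\newenvironment{introthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innerlem}{Lemma}
\newenvironment{introlem}[1]{\renewcommand\theinnerlem{#1}\innerlem}{\endinnerlem}
\newtheorem{innercor}{Corollary}
\newenvironment{introcor}[1]{\renewcommand\theinnercor{#1}\innercor}{\endinnercor}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{question}{Question}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
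\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\sMF}{\underline{\mathrm{MF}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\mat}[1]{\left[\begin{matrix}#1\end{matrix}\right]}

\title[Deforming a singularity]{Deforming a singularity without changing its singularity category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hua and Keller \cite{HK} showed that an isolated complex hypersurface singularity is determined by its dimension and its dg singularity category. This paper shows that the triangulated singularity category is not enough. Over $\CC$ there are counterexamples in every dimension $\ge2$. Over every field there are counterexamples which are not even isomorphic as abstract rings. For instance, $x_1^{13}+\cdots+x_6^{13}$ and $x_1^{13}+\cdots+x_6^{13}+(x_1\cdots x_6)^{11}$ have triangle equivalent categories of matrix factorizations. It follows that the singularity category of an isolated hypersurface singularity can have uncountably many dg enhancements.
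\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $S=k[[x_1,\dots,x_n]]$ with maximal ideal $\fm$, and let $f\in\fm^2$ have an isolated critical point. The singularity category of $S/(f)$, due to Buchweitz \cite{Bu} and Orlov \cite{Orlov}, is equivalent to the homotopy category $\sMF(S,f)$ of the matrix factorizations of Eisenbud \cite{Ei}. Its dg enhancements remember a great deal. Dyckerhoff \cite{Dy} recovered the Milnor algebra of $f$ from the $\ZZ/2$-graded enhancement. For $k=\CC$, Hua and Keller \cite{HK} recovered the Tyurina algebra from the $\ZZ$-graded enhancement. By the Mather--Yau theorem \cite{MY}, this determines $S/(f)$ once $n$ is known. Kalck \cite{Ka} extended their theorem to rings of different dimensions.

This paper is about the question which these results leave open.

\begin{question}
Suppose that $f,g\in\fm^2$ have isolated critical points and that $\sMF(S,f)$, $\sMF(S,g)$ are equivalent as $k$-linear triangulated categories. Are the $k$-algebras $S/(f)$ and $S/(g)$ isomorphic?
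\end{question}

Over $\CC$ the answer is yes whenever the enhancement is unique. Uniqueness was proved by Muro \cite{Mu} for categories with finitely many indecomposable objects, which covers the simple singularities. It was proved by Jasso and Muro \cite{JM} for a class of categories which covers the compound Du Val singularities having a small resolution, and this was the last step in the proof of the Donovan--Wemyss conjecture. We show that, in general, the answer is no. We are not aware of an earlier counterexample.

Our construction has an analogy in the work of Garcia and Igusa \cite{GI}. They construct categories of matrix factorizations which differ by a holonomy. The holonomy is detected by moving an object in a family. The abstract triangulated category does not detect it, since it can be undone one object at a time by choices which are not continuous. Here a similar phenomenon occurs infinitesimally. An object which moves in a family has a ``velocity''. Against any fixed object the velocity can be undone, but not in a way which is compatible with the dg structure. A product of four velocities gives a deformation of $f$ which the distinguished triangles cannot see. No result of \cite{GI} is needed in the proofs.

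\subsection{Discontinuous derivations}

The simplest case is that of a derivation of the field $\CC$. It moves every matrix factorization at once. In Section \ref{sec: MF} this gives a short first counterexample.

\begin{introthm}{A}[Theorem \ref{thm: A}]\label{intro A}
Let $t\in\CC$ be transcendental, let $n\ge3$ and let
\[
f=x_1^6+x_2^6+x_3^6+t(x_1x_2x_3)^2+x_4^2+\cdots+x_n^2,\qquad g=f+(x_1x_2x_3)^4.
\]
Then $\sMF(S,f)$ and $\sMF(S,g)$ are equivalent as $\CC$-linear triangulated categories, but the $\CC$-algebras $S/(f)$ and $S/(g)$ are not isomorphic.
\end{introthm}

These two algebras are isomorphic as rings, and the construction says nothing over $\overline\QQ$ or over a finite field. So, one might still hope for a positive answer up to ring isomorphism. The rest of the paper shows that this fails too.

\subsection{Hidden functions}

Each $h\in S$ defines a Hochschild cocycle of the dg category of all matrix factorizations of $f$. We call $h$ ``hidden'' if this cocycle is cohomologous to one whose components all have at least four inputs (Def. \ref{def: hidden}). Elements of the Jacobian ideal are hidden, but they deform $f$ trivially. We find others by moving a line in the cone $f=0$.

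\begin{introthm}{B}[Theorem \ref{thm: B}]
Let $f$ be a form of degree $q\ge6$ in $n\ge6$ variables with an isolated critical point, and let $N=n(q-2)$ be the socle degree of its Milnor algebra. Then every element of $\fm^{N-q+6}$ is hidden.
\end{introthm}

\subsection{Transport of distinguished triangles}

The number four has a simple explanation. The components with $0,1,2,3$ inputs are the obstructions to deforming objects, morphisms, compositions and distinguished triangles, in that order.

\begin{introlem}{C}[Lemma \ref{lem: C}]
If $h$ is hidden, reduction modulo $\lambda$ from $\sMF(S[\lambda]/(\lambda^2),f+\lambda h)$ to $\sMF(S,f)$ has a $k$-linear triangle functor as a section.
\end{introlem}

This concerns only a first order deformation. To get an actual deformation we substitute a power $x_1^e$ for $\lambda$. Section \ref{sec: lifting} gives a triangle functor which lifts the resulting matrix factorizations from $S/(x_1^{2e})$ to $S$.

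\subsection{Main theorem}

\begin{introthm}{D}[Theorem \ref{thm: D}]\label{intro D}
Let $k$ be any field and let $n\ge6$, $j\ge0$, $q\ge13+3j$. Let $f=x_1^q+f_0(x_2,\dots,x_n)$ be a form of degree $q$ with an isolated critical point. Then, for every $p\in\fm^{n(q-2)-j}$, there is a $k$-linear triangle equivalence
\[
\sMF(S,f)\simeq\sMF(S,f+p).
\]
\end{introthm}

\begin{introcor}{E1}[Corollary \ref{cor: E1}]
Over every field there are two isolated hypersurface singularities of dimension $5$ which have triangle equivalent singularity categories and which are not isomorphic as rings.
\end{introcor}

In particular, neither the Tyurina number nor quasi-homogeneity is an invariant of the triangulated category.

\begin{introcor}{E2}[Corollary \ref{cor: E2}]
The singularity category of $x_1^{16}+\cdots+x_6^{16}$ over $\CC$ is shared by uncountably many nonisomorphic isolated hypersurface singularities of dimension $5$. It has uncountably many dg enhancements, no two of which are quasi-equivalent.
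\end{introcor}

Our examples do not decide the Question for plane curves.

\subsection{Earlier work}

Rizzardo and Van den Bergh used Hochschild classes of high degree to construct non-unique enhancements over a field \cite{RV} and, with Neeman, triangle functors which have no dg lift \cite{RVN}. Further non-unique enhancements are in \cite{RSV}. We take from these papers the use of derivations of a function field and the principle that the first few components of an $A_\infty$-functor are enough to give a triangle functor. The relation between Hochschild cocycles and obstructions to deforming objects is from Lowen \cite{Lo}. Lemma \ref{lem: ghost} is a form of the ghost lemma, which goes back to Kelly \cite{Ke}. The composition \eqref{eq: composition} is a form of the boundary-bulk map of \cite{PV}. The passage from $S/(c)$ to the function $g+zc$ in Section \ref{sec: lifting} is the Koszul duality of \cite{Is}, \cite{Sh}.

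\section{Matrix factorizations and a first example}\label{sec: MF}

In this section we fix notation, state the known results which we use and prove Theorem \ref{intro A}.

\subsection{Matrix factorizations in general}

\begin{defn}
Let $A$ be a commutative ring and $w\in A$. A \emph{factorization} of $w$ is a $\ZZ/2$-graded $A$-module $X$ with an odd endomorphism $D$ so that $D^2=w$. It is a \emph{matrix factorization} if $X$ is free with a given finite homogeneous basis. For two factorizations, $\Hom(X,Y)$ is a $\ZZ/2$-graded complex with differential
\[
da=Da-(-1)^{|a|}aD.
\]
We write $\MF(A,w)$ for the $\ZZ/2$-graded dg category of matrix factorizations and $\sMF(A,w)$ for its homotopy category.
\end{defn}

The homotopy category is triangulated, as is the homotopy category of all factorizations. The shift $X[1]$ is $X$ with the opposite parity and with differential $-D$. The identity of the underlying module is a closed odd isomorphism $\varsigma_X:X\to X[1]$. A closed even map $a:X\to Y$ has a cone $Z=Y\oplus X[1]$ and a standard triangle
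\[
X\xrightarrow aY\xrightarrow bZ\xrightarrow cX[1].
\]
If $u:X\to Z$ denotes the odd inclusion, then
\begin{equation}\label{eq: cone}
du=ba,\qquad cb=0,\qquad cu=\varsigma_X.
\end{equation}
A closed even map $\psi:Z\to W$ is the same as a pair $(\beta,\gamma)=(\psi b,\psi u)$ with $d\beta=0$ and $d\gamma=\beta a$. The null-homotopic maps are the pairs
\begin{equation}\label{eq: null pairs}
(dv,\;va+d\eta)
\end{equation}
where $v:Y\to W$ is odd and $\eta:X\to W$ is even.

Let $u_1,\dots,u_r$ be a regular sequence in $A$ and suppose $w=\sum u_iv_i$. The \emph{Koszul factorization} $\{u,v\}$ is the exterior algebra over $A$ on $\xi_1,\dots,\xi_r$ with
\[
D=\sum u_i\iota_i+\sum v_i\xi_i,
\]
where $\iota_i$ is the contraction dual to $\xi_i$. Projection to exterior degree $0$ gives a closed map $\varepsilon:\{u,v\}\to A/(u)$, where $A/(u)$ has differential $0$. The following is well known \cite{Dy}.

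\begin{lem}\label{lem: Koszul}
For every matrix factorization $X$ of $w$, $\varepsilon$ induces a quasi-isomorphism $\Hom(X,\{u,v\})\to\Hom(X,A/(u))$.
\end{lem}

\begin{proof}
Grade the cone of this map by exterior degree, with $A/(u)$ in degree $-1$. The differential is the sum of the Koszul differential, which has degree $-1$ and is exact, and terms of degree $\ge0$. So, the lowest component of a cycle can be removed by subtracting a boundary, at the cost of components of higher degree. This process stops since the degrees are bounded.
\end{proof}

\subsection{Isolated critical points}

Let $k$ be a field and $S=k[[x_1,\dots,x_n]]$. For $w\in\fm^2$ let $J(w)$ be the ideal generated by the partial derivatives of $w$. We say that $w$ has an \emph{isolated critical point} if $S/J(w)$ is finite dimensional. We use two known facts about such $w$.

\begin{prop}\label{prop: known}
\begin{enumerate}
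\item \cite{Dy}, \cite[Appendix A]{KMV} The category $\sMF(S,w)$ is idempotent complete. If $w=\sum x_iv_i$, then $\{x,v\}$ generates it as a thick subcategory.
\item \cite{Au} The shift $[n]$ is a Serre functor on $\sMF(S,w)$. In particular, for every nonzero homogeneous $a\in H^\ast\Hom(X,Y)$ there is a homogeneous $b\in H^\ast\Hom(Y,X)$ so that $ab\ne0$.\qed
\end{enumerate}
\end{prop}

Suppose that $f$ is a form of degree $q$ with an isolated critical point. Then its partial derivatives are a regular sequence. So, $S/J(f)$ is a graded Gorenstein algebra with socle in degree $N=n(q-2)$. For the same reason, if $g\equiv f$ modulo $\fm^{q+1}$, the ideal of initial forms of $J(g)$ is $J(f)$. Here the initial form of a series is its nonzero homogeneous part of least degree.

\begin{lem}\label{lem: Tyurina}
Let $p\notin J(f)$ be a form of degree $m>q$ and suppose that $q$ and $m-q$ are nonzero in $k$. Then $g=f+p$ has a smaller Tyurina number than $f$.
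\end{lem}

Recall that the \emph{Tyurina number} $\dim S/((w)+J(w))$ depends only on the $k$-algebra $S/(w)$.

\begin{proof}
We have $\dim S/J(g)=\dim S/J(f)$, and $f\in J(f)$ by Euler's formula. On the other hand, $\sum x_i\partial_ig-qg=(m-q)p$, which is not in $J(g)$ since it is not in $J(f)$. So, $g\notin J(g)$.
\end{proof}

\subsection{Velocities}

A derivation $\delta$ of the coefficient field acts on power series, and on matrices of power series, one coefficient at a time.

\begin{defn}
The \emph{velocity} of a matrix factorization $(X,D)$ in the direction $\delta$ is the odd endomorphism $\theta=\delta(D)$ of $X$.
\end{defn}

Differentiating $D^2=w$ gives
\begin{equation}\label{eq: velocity}
d\theta=\delta(w)\cdot id_X.
\end{equation}

\begin{thm}[Theorem \ref{intro A}]\label{thm: A}
Let $k$ be a field of characteristic $0$ and let $t\in k$ be transcendental over $\QQ$. Let $n\ge3$, $\mu=(x_1x_2x_3)^2$ and
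\[
f=x_1^6+x_2^6+x_3^6+t\mu+x_4^2+\cdots+x_n^2,\qquad g=f+\mu^2.
\]
Then $f,g$ have isolated critical points and there is a $k$-linear triangle equivalence $\sMF(S,f)\simeq\sMF(S,g)$. The $k$-algebras $S/(f)$ and $S/(g)$ are not isomorphic.
\end{thm}

\begin{proof}
Adding squares of new variables does not change the Milnor algebra or the Tyurina number. So, for the first and last statements we may take $n=3$. Consider the conditions that $f$ has an isolated critical point and that the forms of degree $N=12$ are spanned by $\mu^2$ and elements of $J(f)$. These are open conditions on $t$, defined over $\QQ$, and they hold at $t=0$. So, they hold for our $t$. Thus $\mu^2\notin J(f)$ and Lemma \ref{lem: Tyurina} applies.

Choose a derivation $\delta$ of $k$ with $\delta(t)=1$. The formulas
\[
\Psi(a)=\sum_{i\ge0}\frac{\delta^i(a)}{i!}\,\mu^i\quad(a\in k),\qquad\Psi(x_i)=x_i
\]
define an $\fm$-adically continuous ring endomorphism of $S$. It is the identity on the associated graded ring. So, it is an automorphism. Since $\Psi(f)=g$, applying $\Psi$ to matrix entries gives a triangle equivalence $\sMF(S,f)\to\sMF(S,g)$.

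It remains to see that this is $k$-linear. Since $\delta(g)=\mu$, equation \eqref{eq: velocity} shows that $\mu$ annihilates every morphism in $\sMF(S,g)$. But $\Psi(a)\equiv a$ modulo $\mu$ for all $a\in k$.
\end{proof}

\section{Hidden functions}\label{sec: hidden}

In this section $k$ is any field, $f\in S$ is a form of degree $q\ge6$ in $n\ge6$ variables with an isolated critical point, and $\cC=\MF(S,f)$. The field $k$ may have no derivations. We will use those of the function field of the projective hypersurface $f=0$.

\subsection{The filtration by number of inputs}

Let $\cM$ be a $\ZZ/2$-graded dg bimodule over the $k$-linear dg category $\cC$. Its Hochschild complex is $C(\cM)=\prod_{r\ge0}C^r(\cM)$, where $C^r(\cM)$ is the complex
\[
\prod_{X_0,\dots,X_r}\Hom_k\big(\cC(X_{r-1},X_r)\otimes_k\cdots\otimes_k\cC(X_0,X_1),\;\cM(X_0,X_r)\big)
\]
with its parity shifted by $r$. The total differential is the sum of the differential of each $C^r$, taken with sign $(-1)^r$, and the Hochschild differential $C^r\to C^{r+1}$. It is essential that the $X_i$ run over all objects of $\cC$, not just over a generator.

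Let $HH(\cM)$ be the cohomology of $C(\cM)$. Let $F^rHH(\cM)$ be the image of the cohomology of the subcomplex $F^r=\prod_{i\ge r}C^i(\cM)$. A closed map of bimodules, even or odd, induces a filtered map on $HH$ which depends only on its homotopy class. A quasi-isomorphism of bimodules is a quasi-isomorphism on each $C^r$ since $k$ is a field. The filtration is complete, so it is also a quasi-isomorphism on each $F^r$.

\begin{lem}\label{lem: ghost}
Let $\theta:\cM\to\cM'$ be a closed map of bimodules so that $\cM(X,Y)\to\cM'(X,Y)$ is null-homotopic for each pair $X,Y$. Then $\theta$ sends $F^rHH(\cM)$ into $F^{r+1}HH(\cM')$.
\end{lem}

\begin{proof}
The homotopies need not be compatible with the bimodule structure. They still give a null-homotopy of $\theta$ on $C^r=F^r/F^{r+1}$. So, the image of a cocycle in $F^r$ is cohomologous to one in $F^{r+1}$.
\end{proof}

For $h\in S$, the maps $h\cdot id_X$ form an even cocycle in $C^0(\cC)$.

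\begin{defn}\label{def: hidden}
We say that $h\in S$ is \emph{hidden} if its class lies in $F^4HH(\cC)$. The set of hidden elements is denoted $\fh$.
\end{defn}

Since $S$ acts on $\cC$ by bimodule maps, $\fh$ is an ideal.

\subsection{The moving line}

The hypersurface $f=0$ in $\mathbb P^{n-1}$ is smooth, hence irreducible. Let $K$ be its function field and let $(t_1,\dots,t_{n-1},1)$ be its generic point. The equations
\[
u_i=x_i-t_ix_n,\qquad 1\le i\le n-1,
\]
define a line over $K$ on which $f$ vanishes. So, $f=\sum u_iv_i$ for forms $v_i\in K[x]$ of degree $q-1$. Let
\[
L=\{u,v\}\in\MF(K[[x]],f).
\]

The field $K$ is generated by the $t_i$ and has transcendence degree $n-2\ge4$ over $k$. So, we can choose $k$-derivations $\delta_1,\dots,\delta_4$ of $K$ for which the four vectors $(\delta_l(t_1),\dots,\delta_l(t_{n-1}))$ are linearly independent over $K$. Let $\theta_1,\dots,\theta_4$ be the corresponding velocities of $L$. They are closed by \eqref{eq: velocity}, since $\delta_l(f)=0$. The next two lemmas say that their product is far from zero, although no object of $\cC$ detects any one of them.

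\begin{lem}\label{lem: nonzero}
If $a\in S$ is not in $\fm^{q-5}$, then $a\,\theta_1\theta_2\theta_3\theta_4$ is not null-homotopic.
\end{lem}

\begin{proof}
Reduce modulo the ideal $(u_1,\dots,u_{n-1},x_n^{q-1})$. The quotient ring is $K[x_n]/(x_n^{q-1})$. All $u_i$ and $v_i$ become zero. So, the differential of $L$ becomes zero, and so does every null-homotopic endomorphism. The velocity $\theta_l$ becomes $-x_n\sum_i\delta_l(t_i)\iota_i$. By our choice of the $\delta_l$, the product $\theta_1\theta_2\theta_3\theta_4$ becomes $x_n^4$ times a nonzero matrix over $K$.

The initial form of $a$ has degree $m\le q-6$. Since $f$ is irreducible of degree $q$, this form does not vanish at the generic point. So, $a$ becomes a unit times $x_n^m$. The lemma follows since $m+4<q-1$.
\end{proof}

For $X\in\cC$ we write $X_K=X\otimes_SK[[x]]$.

\begin{lem}\label{lem: undone}
For every $X\in\cC$, composition with $\theta_l$ is a $K$-linearly null-homotopic endomorphism of the complex $\Hom(X_K,L)$.
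\end{lem}

\begin{proof}
The differential of $X_K$ has entries in $S$, so it is killed by $\delta_l$. Therefore
\[
\delta_l(da)=\theta_la+d(\delta_la)
\]
for all $a\in\Hom(X_K,L)$. This shows that composition with $\theta_l$ is zero in cohomology. The homotopy $\delta_l$ is not $K$-linear. However, a $K$-linear map of complexes of vector spaces which is zero in cohomology has a $K$-linear null-homotopy.
\end{proof}

\subsection{Construction of hidden functions}

Let $T=K[[x,x']]$, with two sets of $n$ variables. For $X\in\cC$, let $X(x)$ and $X(x')$ be its two extensions to $T$. A matrix factorization $P$ of $f(x)-f(x')$ over $T$ gives a $\cC$-bimodule
\[
\cM_P(X,Y)=\Hom_T\big(X(x),\,P\otimes_TY(x')\big),
\]
and $P\mapsto\cM_P$ is a $T$-linear dg functor. We use it for two objects.

The first is the diagonal. This is a Koszul factorization $\Delta=\{x-x',v'\}$ of $f(x)-f(x')$. Modulo $x-x'$ we have $v_i'=\partial_if$. By Lemma \ref{lem: Koszul}, $\End(\Delta)$ is quasi-isomorphic to the Koszul complex of the partial derivatives. So,
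\begin{equation}\label{eq: End Delta}
H^\ast\End(\Delta)=K[[x]]/J(f)K[[x]]=K\otimes_kS/J(f),
\end{equation}
where a series acts by multiplication. Lemma \ref{lem: Koszul} also gives a $K[[x]]$-linear quasi-isomorphism of bimodules
\begin{equation}\label{eq: diagonal}
\cM_\Delta\to\cC_K,\qquad\text{where}\quad\cC_K(X,Y)=\cC(X,Y)\otimes_SK[[x]].
\end{equation}
Any $k$-linear map $\rho:K\to k$, applied to coefficients, gives an $S$-linear map $K[[x]]\to S$ and hence a map of bimodules $\rho:\cC_K\to\cC$.

The second object is $P=L(x)\otimes_TL^\vee(x')$, where the dual $L^\vee$ is a matrix factorization of $-f$.

\begin{thm}\label{thm: B}
The ideal $\fh$ contains $J(f)+\fm^{N-q+6}$.
\end{thm}

\begin{proof}
An element $h\in J(f)$ acts null-homotopically on $\Delta$. So, it acts as zero on $HH(\cC_K)$ by \eqref{eq: diagonal}. Applying a map $\rho$ with $\rho(1)=1$, we see that the class of $h$ in $HH(\cC)$ is zero. Thus $J(f)\subseteq\fh$.

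\underline{Claim}: If $a\in S$ is not in $\fm^{q-5}$, then $a\fh\not\subseteq J(f)$.

To prove this, note that Lemma \ref{lem: Koszul} gives
\[
H^\ast\Hom(P,\Delta)\cong H^\ast\Hom_{K[[x]]}(L\otimes L^\vee,K[[x]])\cong H^\ast\End(L).
\]
Let $ev:P\to\Delta$ correspond to the identity of $L$. Then $ev\circ(\theta_1\theta_2\theta_3\theta_4\otimes1)$ corresponds, up to sign, to $\theta_1\theta_2\theta_3\theta_4$. By Lemma \ref{lem: nonzero} it is not annihilated by $a$. Now apply Proposition \ref{prop: known}(2) to $f(x)-f(x')$ over $K$. We get a closed map $\chi:\Delta\to P$ so that the composition
\begin{equation}\label{eq: composition}
\Delta\xrightarrow{\ \chi\ }P\xrightarrow{\ \theta_1\theta_2\theta_3\theta_4\otimes1\ }P\xrightarrow{\ ev\ }\Delta
\end{equation}
is not annihilated by $a$. By \eqref{eq: End Delta}, this composition is homotopic to multiplication by some $h_K\in K[[x]]$, and $ah_K\ne0$ in $K\otimes_kS/J(f)$.

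For $X,Y\in\cC$ we have
\[
\cM_P(X,Y)=\Hom(X_K,L)[[x']]\otimes_{K[[x']]}\big(L^\vee\otimes Y_K\big)(x').
\]
The homotopy of Lemma \ref{lem: undone} is $K$-linear. So, it extends $K[[x']]$-linearly to the first factor, and it shows that $\theta_l\otimes1$ is null-homotopic on $\cM_P(X,Y)$. By Lemma \ref{lem: ghost}, used four times, \eqref{eq: composition} sends $HH(\cM_\Delta)$ into $F^4HH(\cM_\Delta)$. By \eqref{eq: diagonal}, multiplication by $h_K$ sends $HH(\cC_K)$ into $F^4HH(\cC_K)$. In particular, the cocycle $h_K\cdot id$ has its class in $F^4HH(\cC_K)$. Therefore $\rho(h_K)\in\fh$ for every $k$-linear $\rho:K\to k$. For a suitable $\rho$ we have $a\rho(h_K)\notin J(f)$. This proves the Claim.

The Claim says that the annihilator of $\fh/J(f)$ in $S/J(f)$ is contained in $\fm^{q-5}/J(f)$. In an artinian Gorenstein ring every ideal is its own double annihilator. So, $\fh/J(f)$ contains the annihilator of $\fm^{q-5}/J(f)$. This contains the image of $\fm^{N-q+6}$, since $\fm^{N+1}\subseteq J(f)$.
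\end{proof}

\section{Transport of distinguished triangles}\label{sec: transport}

We keep the notation of Section \ref{sec: hidden}. We show that a hidden function can be added to $f$, to first order, so that every object, morphism and distinguished triangle deforms along with it.

Let $h\in\fh$. By definition there is an odd cochain $(s_0,s_1,s_2,\dots)$ whose total differential agrees with $h\cdot id$ modulo $F^4$. Here $s_0$ assigns an odd endomorphism to each object, and $s_1,s_2,s_3$ are $k$-multilinear maps which are even, odd and even respectively. After multiplying each $s_r$ by a suitable sign, the components with $0$, $1$ and $2$ inputs give
\begin{align}
ds_0&=h\cdot id,\label{eq: s0}\\
ds_1(a)-s_1(da)&=(-1)^{|a|}as_0-s_0a,\label{eq: s1}\\
ds_2(b,a)+s_2(db,a)+(-1)^{|b|}s_2(b,da)&=bs_1(a)-s_1(ba)+s_1(b)a.\label{eq: s2}
\end{align}
We need the component with $3$ inputs only for closed even maps $a,b,c$. For these it gives
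\begin{equation}\label{eq: s3}
ds_3(c,b,a)=cs_2(b,a)-s_2(cb,a)+s_2(c,ba)-s_2(c,b)a.
\end{equation}

Let $S_\lambda=S[\lambda]/(\lambda^2)$.

\begin{lem}\label{lem: C}
The formulas
\[
\Theta(X,D)=(X\otimes_SS_\lambda,\,D+\lambda s_0),\qquad\Theta a=a+\lambda s_1(a)
\]
define a $k$-linear triangle functor $\Theta:\sMF(S,f)\to\sMF(S_\lambda,f+\lambda h)$.
\end{lem}

\begin{proof}
By \eqref{eq: s0}, $(D+\lambda s_0)^2=f+\lambda h$. Let $d'$ be the differential on morphisms between the objects $\Theta X$. Note that $d'\lambda=\lambda d$. Equation \eqref{eq: s1} says that $d'\Theta a=\Theta da$. Equation \eqref{eq: s2} says that, for closed $a,b$,
\begin{equation}\label{eq: multiplicative}
\Theta b\,\Theta a=\Theta(ba)+d'\big(\lambda s_2(b,a)\big).
\end{equation}
So, $\Theta$ preserves composition in cohomology. The class of $\Theta(id)$ is idempotent and invertible, so it is the identity. Thus $\Theta$ is a functor, defined on odd as well as even classes. It commutes with the shift by means of the natural isomorphism
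\[
\varphi_X=\varsigma_{\Theta X}\circ(\Theta\varsigma_X)^{-1}:\Theta(X[1])\to(\Theta X)[1].
\]

Now take a standard triangle $X\xrightarrow aY\xrightarrow bZ\xrightarrow cX[1]$ with $u$ as in \eqref{eq: cone}. Put
\[
u'=\Theta u+\lambda s_2(b,a),\qquad v'=\lambda s_2(c,b).
\]
By \eqref{eq: multiplicative}, $d'u'=\Theta b\,\Theta a$ and $d'v'=\Theta c\,\Theta b$. So, the pair $(\Theta b,u')$ is a closed map $\psi$ from the cone of $\Theta a$ to $\Theta Z$. It is the identity modulo $\lambda$. So, it is an isomorphism, and it is compatible with the maps from $\Theta Y$.

We have to compare the third maps. Equation \eqref{eq: s2} for the pair $(c,u)$ gives
\[
\Theta c\,\Theta u=\Theta\varsigma_X+\lambda s_2(c,ba)+\lambda\,ds_2(c,u).
\]
Using \eqref{eq: s3} and $cb=0$ we get
\begin{align*}
(\Theta c)u'-v'\Theta a&=\Theta\varsigma_X+\lambda\big(cs_2(b,a)+s_2(c,ba)-s_2(c,b)a\big)+\lambda\,ds_2(c,u)\\
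&=\Theta\varsigma_X+d'\eta,
\end{align*}
where $\eta=\lambda s_3(c,b,a)+\lambda s_2(c,u)$. Therefore $(\Theta c)\psi$ is the sum of the pairs $(0,\Theta\varsigma_X)$ and $(d'v',v'\Theta a+d'\eta)$. The second of these is null-homotopic by \eqref{eq: null pairs}. So, $\varphi_X(\Theta c)\psi$ is homotopic to $(0,\varsigma_{\Theta X})$, which is the third map in the standard triangle of $\Theta a$. Hence $(\Theta a,\Theta b,\varphi_X\Theta c)$ is distinguished.
\end{proof}

\section{Lifting matrix factorizations}\label{sec: lifting}

This section is independent of the previous two. We give a condition under which matrix factorizations of $g$ over $S/(c)$ can be lifted functorially to $S$. Let $A=k[z][[x_1,\dots,x_n]]$ and let $(x)\subset A$ be the ideal generated by the $x_i$.

\begin{defn}\label{def: removable}
Let $g\in\fm^2$. A nonzero $c\in\fm$ is \emph{removable} for $g$ if there are $y_1,\dots,y_n\in A$, with $y_i\equiv x_i$ modulo $(x)^2$, so that
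\[
g(y_1,\dots,y_n)=g+zc.
\]
\end{defn}

We call a matrix factorization \emph{reduced} if its differential vanishes modulo $\fm$.

\begin{prop}\label{prop: lifting}
If $c$ is removable for $g$, there is a $k$-linear triangle functor
\[
\Lambda:\sMF(S/(c),g)\to\sMF(S,g)
\]
with the following properties.
\begin{enumerate}
\item Suppose $\bar M$ is reduced and $D$ is a lift of its differential to an odd matrix over $S$. Then $\Lambda\bar M$ is isomorphic to a matrix factorization whose differential is congruent to $D$ modulo $\fm^2$.
\item Suppose $\bar\alpha$ is a closed even map between reduced objects and $\Lambda\bar\alpha=0$. Then $\bar\alpha$ vanishes modulo $\fm$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cF$ be the homotopy category of all factorizations of $g$ over $S$. Let $\cN$ be the triangulated subcategory of those which receive no nonzero morphism from $\sMF(S,g)$. Then $\sMF(S,g)\to\cF/\cN$ is fully faithful. Since $\Hom(X,-)$ is exact for free $X$, any surjection of factorizations with contractible kernel is an isomorphism in $\cF/\cN$.

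A factorization of $g+zc$ over $A$ becomes an object of $\cF$ by restriction along the homomorphism $S\to A$, $x_i\mapsto y_i$. All $A$-modules below are regarded as $S$-modules in this way. Since $g=g+zc$ in $A/(c)$, we have a $k$-linear triangle functor
\[
\Pi:\sMF(S/(c),g)\to\cF/\cN,\qquad\Pi\bar M=\bar M\otimes_{S/(c)}A/(c).
\]
We will show that $\Pi\bar M[1]$ is always isomorphic to a matrix factorization. This defines $\Lambda=\Pi[1]$.

Lift $\bar M$ to a free $S$-module $M$ with an odd matrix $D$. Then $D^2=g+cE$ for an even matrix $E$, which commutes with $D$ since $S$ is a domain. Let $M_A$ be the free $A$-module with the same basis. Then
\[
\MM=M_A\oplus M_A[1]\quad\text{with differential}\quad\mat{D&c\\z-E&-D}
\]
is a factorization of $g+zc$. It has two quotients.

The first is $\pi_1:\MM\to M_A/cM_A=\Pi\bar M$. The kernel $cM_A\oplus M_A[1]$ is contracted by $(cm,m')\mapsto(0,m)$.

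For the second, take the inverse limit over $r$ of the exact sequences
\[
0\to(M/\fm^rM)[z]\xrightarrow{z-E}(M/\fm^rM)[z]\to M/\fm^rM\to0.
\]
This shows that $z-E$ is injective on $M_A$ and that its cokernel is $M$, with $z$ acting as $E$. Let $M^y$ denote this cokernel, with differential $D$. Projection to the second summand gives $\pi_2:\MM\to M^y[1]$. Its kernel is contracted by $(m,(z-E)m')\mapsto(m',0)$.

The variable $x_i$ acts on $M^y$ by the matrix $y_i(x,E)$, which is congruent to $x_i$ modulo $\fm^2$. So, the new and the old actions of $S$ agree on the associated graded module of the complete filtration $\fm^rM$. It follows that the basis of $M$ is also a basis of $M^y$, and that $\fm^rM^y=\fm^rM$. Thus $M^y$ is a matrix factorization of $g$, and $\Pi\bar M[1]\cong M^y$. If $D$ has entries in $\fm$, the matrix of the differential of $M^y$ is congruent to $D$ modulo $\fm^2$. This proves (1).

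For (2), lift $\bar\alpha:\bar M\to\bar M'$ to a matrix $\alpha$ over $S$. Then $D'\alpha-\alpha D=c\beta$ for an odd matrix $\beta$, and $D'\beta+\beta D=E'\alpha-\alpha E$. So,
\[
\widehat\alpha=\mat{\alpha&0\\-\beta&\alpha}:\MM\to\MM'
\]
is a closed map lying over $\Pi\bar\alpha$. Since $M^y$ is free, $\pi_2$ splits as a map of graded modules. Its kernel is contractible, so it is a homotopy equivalence over $S$. Therefore $\Lambda\bar\alpha=0$ implies that $\widehat\alpha$ is null-homotopic over $S$. Then $\widehat\alpha$ induces zero on the cohomology of $\MM/\fm\MM$.

Let a subscript $0$ denote reduction modulo $\fm$. The $y_i$ generate the ideal $(x)$. So, $\MM/\fm\MM$ is the direct sum of two copies of $M_0[z]$, with differential $(m,m')\mapsto(0,(z-E_0)m)$. Its cohomology is represented uniquely by the elements $(0,m)$ with $m\in M_0$, and similarly for $\MM'$. Since $\widehat\alpha$ sends $(0,m)$ to $(0,\alpha_0m)$, we get $\alpha_0=0$.
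\end{proof}

\section{The main theorem}\label{sec: main}

We now combine Theorem \ref{thm: B}, Lemma \ref{lem: C} and Proposition \ref{prop: lifting}.

\begin{thm}[Theorem \ref{intro D}]\label{thm: D}
Let $k$ be any field and let $n\ge6$, $j\ge0$, $q\ge13+3j$ and $N=n(q-2)$. Let $f=x_1^q+f_0(x_2,\dots,x_n)$ be a form of degree $q$ with an isolated critical point. Then $\sMF(S,f)$ and $\sMF(S,f+p)$ are equivalent as $k$-linear triangulated categories for every $p\in\fm^{N-j}$.
\end{thm}

\subsection{Changes of variables}

Note that $q\ne0$ in $k$, since $f$ has an isolated critical point. Put $e=q-6-j$. The assumption on $q$ says that
\begin{equation}\label{eq: e}
2e-q\ge j+1.
\end{equation}

We use the usual step in the proof of finite determinacy. Let $w$ be a series over $k$ or over $k[z]$ with $w\equiv f$ modulo $(x)^{q+1}$. Let $a_1,\dots,a_n$ be forms in $x$ of degree $m-q+1$, where $m>q$. Then Taylor expansion gives
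\begin{equation}\label{eq: Taylor}
w(x+a)\equiv w+\sum a_i\partial_if\quad\text{modulo }(x)^{m+1}.
\end{equation}
So, we can change the part of $w$ of degree $m$ by any element of the Jacobian ideal of $f$, without changing the parts of lower degree. If we do this for increasing $m$, the substitutions converge.

\begin{lem}\label{lem: normal form}
After an automorphism of $S$, the series $f+p$ has the form $g=f+x_1^eh$ with $h\in\fm^{N-q+6}$.
\end{lem}

\begin{proof}
The algebra $S/J(f)$ is the tensor product of $k[x_1]/(x_1^{q-1})$ and the Milnor algebra of $f_0$, whose top degree is $N-q+2$. So, every form of degree $\ge N-j$ is congruent modulo $J(f)$ to a multiple of $x_1^{q-2-j}$, hence of $x_1^e$. By \eqref{eq: Taylor} we can make every homogeneous part of $p$ divisible by $x_1^e$. The quotient $h$ has order at least $N-j-e=N-q+6$.
\end{proof}

\begin{lem}\label{lem: removable}
The element $c=x_1^{2e}$ is removable for $g$.
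\end{lem}

\begin{proof}
Begin with $y_1=x_1(1+zx_1^{2e-q})^{1/q}$ and $y_i=x_i$ for $i>1$. The root exists in $A$ since $q\ne0$ in $k$. Then $f(y)=f+zc$. This substitution changes $g-f\in\fm^{N-j}$ by an element of $(x)^{N-j+2e-q}$. So, by \eqref{eq: e},
\[
g(y)\equiv g+zc\quad\text{modulo }(x)^{N+1}.
\]
Every form of degree $>N$ lies in the Jacobian ideal of $f$. So, the error can be removed by \eqref{eq: Taylor}, one degree at a time.
\end{proof}

\subsection{Proof of Theorem \ref{thm: D}}

Let $g=f+x_1^eh$ be as in Lemma \ref{lem: normal form}. By Theorem \ref{thm: B}, $h$ is hidden. Let $\Phi$ be the composition of $k$-linear triangle functors
\[
\sMF(S,f)\xrightarrow{\ \Theta\ }\sMF(S_\lambda,f+\lambda h)\xrightarrow{\ \lambda\mapsto x_1^e\ }\sMF(S/(x_1^{2e}),g)\xrightarrow{\ \Lambda\ }\sMF(S,g),
\]
where $\Lambda$ is given by Proposition \ref{prop: lifting} and Lemma \ref{lem: removable}. We show that $\Phi$ is an equivalence by testing it on a generator.

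Write $f=\sum x_iv_i$ and $g=\sum x_iv_i'$ with $v_i,v_i'\in\fm^2$. Let $G=\{x,v\}$ and $G'=\{x,v'\}$. The differentials of both are congruent to $\sum x_i\iota_i$ modulo $\fm^2$.

\underline{Step 1}: $\Phi G\cong G'$.

Since $x_1^e\in\fm^2$, Proposition \ref{prop: lifting}(1) lets us assume that $\Phi G$ is the exterior algebra on $\xi_1,\dots,\xi_n$, with a differential congruent to $\sum x_i\iota_i$ modulo $\fm^2$. The complex $\Hom(\Phi G,k)$ has zero differential. So, by Lemma \ref{lem: Koszul}, there is a closed even map $\psi:\Phi G\to G'$ with $\varepsilon\psi=\varepsilon$. Let $\psi_0$ be its reduction modulo $\fm$. Comparing linear terms in $d\psi=0$, we see that $\psi_0$ commutes with every $\iota_i$. Hence
\[
\varepsilon\,\iota_{i_1}\cdots\iota_{i_r}\psi_0=\varepsilon\,\iota_{i_1}\cdots\iota_{i_r}
\]
for all $i_1<\dots<i_r$. These linear forms are a basis of the dual of the exterior algebra. So, $\psi_0$ is the identity and $\psi$ is an isomorphism.

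\underline{Step 2}: $\Phi$ induces a bijection $H^\ast\End(G)\to H^\ast\End(\Phi G)$.

By Lemma \ref{lem: Koszul}, $a\mapsto\varepsilon a$ is an isomorphism $H^\ast\End(G)\cong\Hom(G,k)$. So, this space has dimension $2^n$, and a closed endomorphism of $G$ which vanishes modulo $\fm$ is null-homotopic. By Step 1, $H^\ast\End(\Phi G)$ also has dimension $2^n$. Let $a$ be a closed even map from $G$ to $G$ or to $G[1]$, and suppose $\Phi a=0$. By Proposition \ref{prop: lifting}(2), $a+x_1^es_1(a)$ vanishes modulo $\fm$. Then so does $a$. Thus the map is injective, hence bijective.

\underline{Step 3}: By Step 2 and the five lemma, $\Phi$ is fully faithful on the thick subcategory generated by $G$. By Proposition \ref{prop: known}(1), this is all of $\sMF(S,f)$, and it is idempotent complete. So, the essential image of $\Phi$ is a thick subcategory of $\sMF(S,g)$. It contains the generator $G'$ by Step 1. Therefore $\Phi$ is an equivalence.\qed

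\subsection{Consequences}

\begin{cor}\label{cor: E1}
Let $n\ge6$ and $q\ge13$, and suppose that $q$ and $n(q-2)-q$ are nonzero in $k$. Let
\[
f=x_1^q+\cdots+x_n^q,\qquad g=f+(x_1\cdots x_n)^{q-2}.
\]
Then $\sMF(S,f)\simeq\sMF(S,g)$ as $k$-linear triangulated categories, but $S/(f)$ and $S/(g)$ are not isomorphic as rings.
\end{cor}

For $n=6$ we can take $q=13$, except in characteristics $13$ and $53$ where we can take $q=14$. So, there is an example over every field.

\begin{proof}
The equivalence is the case $j=0$ of Theorem \ref{thm: D}. Since $J(f)$ is generated by the $x_i^{q-1}$, Lemma \ref{lem: Tyurina} shows that the two $k$-algebras are not isomorphic.

Suppose that $\psi:S/(f)\to S/(g)$ is a ring isomorphism. The elements $\psi(x_i)$ generate the maximal ideal and satisfy $\sum\psi(x_i)^q=0$. So, $x_i\mapsto\psi(x_i)$ also defines a surjection of $k$-algebras $\psi':S/(f)\to S/(g)$. The surjective endomorphism $\psi^{-1}\psi'$ of a noetherian ring is bijective. Thus $\psi'$ is an isomorphism of $k$-algebras, a contradiction.
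\end{proof}

For the last statement we use the theorem of Hua and Keller \cite[Theorem 5.9]{HK}: if $f,g\in\CC[[x_1,\dots,x_n]]$ define isolated hypersurface singularities whose $\ZZ$-graded dg singularity categories are quasi-equivalent over $\CC$, then the singularities are isomorphic.

\begin{cor}\label{cor: E2}
Let $k=\CC$ and let $f,j$ be as in Theorem \ref{thm: D}, with $j\ge1$. Then the algebras $S/(f+p)$, for $p\in\fm^{N-j}$, fall into uncountably many isomorphism classes. Hence $\sMF(S,f)$ has uncountably many pairwise non-quasi-equivalent $\CC$-linear dg enhancements.
\end{cor}

\begin{proof}
Let $V$ be a complement to $J(f)$ in the space of forms of degree $N-j$. By Gorenstein duality, $\dim V=\binom{n+j-1}{j}\ge6$. Automorphisms of $S$ and multiplication by units generate an algebraic group acting on $S/\fm^{N-j+1}$. If $S/(f+p)\cong S/(f+p')$, then $f+p$ and $f+p'$ lie in one orbit.

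Let $g=f+p$ with $p\in V$. The tangent space to the orbit at $g$ is the image of $(g)+\fm J(g)$. By Euler's formula this ideal is contained in $(p)+J(g)$. Suppose that $v\in V$ lies in the tangent space. Then, for some scalar $a$, the form $v-ap$ is either zero or the initial form of an element of $J(g)$. So, it lies in $J(f)\cap V=0$. Thus each orbit meets $f+V$ in a locally closed set of dimension at most $1$. Countably many such sets cannot cover $f+V$.

By Theorem \ref{thm: D}, the dg singularity category of each $S/(f+p)$ is an enhancement of $\sMF(S,f)$. By the theorem of Hua and Keller, nonisomorphic algebras give enhancements which are not quasi-equivalent.
\end{proof}

\end{document}
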